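\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\spaces}{\mathbf{Spaces}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\map}{\mathrm{Map}}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Monadic Recognition of Mapping Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite pointed CW-complexes $A$ for which mapping spaces out of $A$ are the algebras over a monad on pointed spaces. If the first nontrivial homotopy group of $A$ is $\pi_n(A)$ and $\dim A<2n$, this happens exactly when $A$ is a retract of an $n$-fold suspension. In dimension $2n$ there are further examples. We also show that finitely many successive monads suffice whenever $H_n(A)$ is infinite, and that no finite number suffices for a simply connected mod $p$ Moore space.
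\end{abstract}
\maketitle

\section{Introduction}
\label{INTRO SEC}

The recognition problem for a pointed space $A$ asks what structure on a space $X$ exhibits it as a mapping space $\map_*(A,Y)$, and how to recover $Y$ from that structure. For $A=S^n$ there are many solutions, among them May's in terms of operads \cite{May} and that of Badzioch, Chung and Voronov in terms of algebraic theories \cite{BCV}. Sartwell \cite{Sartwell} extended the latter to localized spheres. These machines use operations $X^k\to X$ with $k$ finite, and such operations do not reach much further. Badzioch and Dorabia{\l}a \cite{BD} ruled them out for connected finite complexes with rational homology in two positive degrees. According to Bittner \cite{Bittner}, a finite complex whose mapping spaces are detected by an algebraic theory has the integral homology of a wedge of spheres of one dimension.

An earlier recognition principle, due to Beck \cite{Beck}, has no restriction on arities: $n$-fold loop spaces are the algebras over the monad $\Omega^n\Sigma^n$. It makes sense for any $A$, with the monad
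$$T_A(X)=\map_*(A,A\wedge X).$$
We call $A$ \emph{monadic} if $\map_*(A,-)$ is an equivalence from the homotopy theory of $A$-cellular spaces to that of $T_A$-algebras (Definition \ref{monadic}). In that case every $T_A$-algebra $X$ is a mapping space, with target the bar construction $B(A\wedge-,T_A,X)$. If $A$ is not monadic, then no operad, PROP, theory or monad on pointed spaces gives such an equivalence.

The results known for general $A$ do not say when this happens. Badzioch, Blanc and Dorabia{\l}a \cite{BBD} recover $Y$ by a transfinite procedure from an extended mapping algebra, which records maps out of iterated colimits of copies of $A$. They give a simpler procedure for wedges of spheres. Blanc and Chorny \cite{BC} use functors defined on all $A$-cellular spaces. Yanovski's theorem \cite{Yanovski} expresses $\map_*(A,-)$ on cellular spaces as a transfinite composite of monadic functors. The monadicity theorems of Lurie \cite{HA} and of Kong, May and Zou \cite{KMZ} take commutation with suitable geometric realizations as a hypothesis.

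We settle the question for all finite complexes. Throughout, $A$ is a finite pointed CW-complex that is not contractible, and $n\geq 0$ is the least integer for which $\pi_n(A)$ is nontrivial. Retracts are taken up to homotopy.

\begin{theorem}\label{MainThm}
If $n=0$ then $A$ is monadic. If $n=1$ then $A$ is monadic if and only if it is a co-H-space. If $n\geq 2$ then $A$ is monadic if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] $A$ is a co-H-space.
\item[(b)] The group $\pi_n(A)$ is free abelian, and each of its endomorphisms is induced by a self-map of $A$.
\item[(c)] The cofiber $\bar A$ of the map $\bigvee_r S^n\to A$ given by a basis of $\pi_n(A)$ is a retract of $A\wedge K$ for some connected pointed space $K$.
\end{enumerate}
\end{theorem}

Condition (c) has $A$ on both sides. We prove a splitting theorem for finite spectra (Theorem \ref{SplitThm}) that removes this self-reference in the stable range.

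\begin{theorem}\label{SuspThm}
Suppose that $n\leq 1$, or that $\dim A<2n$, or that $S^n$ is a retract of $A$. Then $A$ is monadic if and only if it is a retract of an $n$-fold suspension.

For an arbitrary monadic $A$, the space $\Sigma^NA$ is a retract of an $(n+N)$-fold suspension when $N$ is large.
\end{theorem}

Thus every finite wedge of spheres is monadic, whatever the dimensions. On the other hand $S^1\times S^1$, the mod $p$ Moore spaces, and $\mathbb{CP}^2$ with all its suspensions are not. The bound $2n$ is sharp, because of an unstable family of recognition principles.

\begin{corollary}\label{TwoCell}
Let $A=S^n\cup_x e^d$ with $n\geq 2$ and $d\geq n+2$. Then $A$ is monadic if and only if $A$ is a co-H-space and $x$ is stably trivial. In particular $S^5\cup_{[\iota_5,\iota_5]}e^{10}$ is monadic, although it is not a retract of a $5$-fold suspension.
\end{corollary}

When one monad is not enough, one can use a second monad on the category of algebras over the first, and so on. For a large class of complexes, including $\mathbb{CP}^k$, products of spheres and the unitary groups, this process ends after finitely many steps.

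\begin{theorem}\label{TowerThm}
If $n\geq 1$ and $H_n(A)$ is infinite, then the functor $\map_*(A,-)$ on $A$-cellular spaces is a composite of finitely many monadic functors. If $n\geq 2$ and both $H_n(A)$ and $H_{n+1}(A)$ are finite, then it is not.
\end{theorem}

\

{\bf Organization of the paper.}
Section \ref{MONAD SEC} sets up the language and treats retracts of suspensions. In Section \ref{CLOSED SEC} we obtain the conditions of Theorem \ref{MainThm} from the fact that a subalgebra of a mapping space must again be a mapping space. Section \ref{COMMUTATION SEC} shows that they are sufficient. The stable splitting theorem is proved in Section \ref{SPLIT SEC}, and Theorem \ref{TowerThm} in Section \ref{TOWER SEC}. Section \ref{MAIN THM SEC} assembles the proofs of the other statements above.

\section{Monads}
\label{MONAD SEC}

We work in the $\infty$-category $\spaces_*$ of pointed spaces, so all limits, colimits and algebra structures are homotopy coherent. Let $\CC(A)$ be the category of \emph{$A$-cellular} spaces, the smallest full subcategory that contains $A$ and is closed under colimits. Its objects are $(n-1)$-connected. Its inclusion has a right adjoint $CW_A$, and the functor
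$$U=\map_*(A,-)$$
inverts the maps $CW_AY\to Y$ and reflects equivalences in $\CC(A)$ \cite[Chapter 2]{Farjoun}. The category $\CC(A)$ is presented by the right Bousfield localization used in \cite{Bittner}. The left adjoint of $U$ is $A\wedge-$, and the associated monad is $T_A$.

\begin{definition}\label{monadic}
The space $A$ is \emph{monadic} if $U$ induces an equivalence from $\CC(A)$ to the category of $T_A$-algebras in $\spaces_*$.
\end{definition}

Nothing is gained by allowing other monads. If $\CC(A)$ is equivalent to the algebras over a monad $T$ in a way that identifies $U$ with the forgetful functor, then $T\simeq T_A$. In particular, spaces that are detectable in the sense of \cite{Bittner} are monadic.

A simplicial object is \emph{split} if it admits an augmentation with extra degeneracies. In our situation the Barr--Beck--Lurie theorem reads as follows.

\begin{theorem}\label{BBL}\cite[4.7.3.5]{HA}
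The space $A$ is monadic if and only if $|UY_\bullet|\to U|Y_\bullet|$ is an equivalence for every simplicial object $Y_\bullet$ of $\CC(A)$ such that $UY_\bullet$ is split.
\end{theorem}

The realization of a split simplicial object is preserved by every functor. Hence, if $X_\bullet$ is a retract of a split simplicial pointed space, then
\begin{equation}\label{absolute}
|\map_*(L,X_\bullet)|\xrightarrow{\ \simeq\ }\map_*(L,|X_\bullet|)\quad\text{for every pointed space }L.
\end{equation}
We also use that $\Omega^n$ commutes with realization of simplicial $(n-1)$-connected pointed spaces \cite[12.3]{May}. The first examples follow formally from these classical facts.

\begin{proposition}\label{suspension}
If $A$ is a retract of $\Sigma^nL$, then $S^n$ is a retract of $A$, and $A$ is monadic.
\end{proposition}

\begin{proof}
The first claim is clear for $n=0$. For $n\geq1$ the map $\Sigma^nL\to\Sigma^n\pi_0L=\bigvee S^n$ is an isomorphism on $\pi_n$. If $n=1$ it follows that $\pi_1(A)$ is a nontrivial free group, and a surjection onto $\integers$ gives a retraction $A\to S^1$. If $n\geq 2$ then $\pi_n(A)$ is a nonzero summand of $\pi_n(\bigvee S^n)$. So some composite $A\to\bigvee S^n\to S^n$ is onto on $\pi_n$, and has a section.

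Suppose that $UY_\bullet$ is split. Then $\Omega^nY_\bullet$ is a retract of a split object, and \eqref{absolute} gives
$$|\map_*(\Sigma^nL,Y_\bullet)|\simeq\map_*(L,|\Omega^nY_\bullet|)\simeq\map_*(\Sigma^nL,|Y_\bullet|).$$
The map $|UY_\bullet|\to U|Y_\bullet|$ is a retract of this equivalence.
\end{proof}

\section{Closed Subspaces}
\label{CLOSED SEC}

In this section $n\geq 1$.

\begin{definition}
Let $Y$ be a pointed space and let $W\subseteq UY$ be a union of components containing the base point. We say that $W$ is \emph{closed} if for every map $A\to A\wedge W$ the composite with the evaluation $\ev\colon A\wedge W\to Y$ lies in $W$.
\end{definition}

To check this condition we will use the decomposition
\begin{equation}\label{decomp}
A\wedge W=(A\wedge W_0)\vee\bigvee_L\,(A\wedge L_+),
\end{equation}
where $W_0$ is the base component and $L$ runs over the other components of $W$. A point $\psi\in L$ determines an inclusion $A\subseteq A\wedge L_+$, on which $\ev$ restricts to $\psi$.

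\begin{lemma}\label{realize}
If $A$ is monadic and $W\subseteq UY$ is closed, then there is a map $Y'\to Y$ with $Y'\in\CC(A)$ that identifies $UY'$ with $W$. Its fiber $\Phi$ satisfies $U\Phi\simeq *$.
\end{lemma}

\begin{proof}
Let $Z_\bullet$ be the \v Cech nerve of $\ev\colon A\wedge W\to Y$. Since $U$ preserves limits and $W$ is closed, $UZ_\bullet$ is the \v Cech nerve of $U(A\wedge W)\to W$. The unit of the adjunction is a section of this map, so $UZ_\bullet$ is split with realization $W$. Put $Y'=|CW_AZ_\bullet|$ and apply Theorem \ref{BBL}. The space $U\Phi$ is the fiber of the inclusion $W\subseteq UY$.
\end{proof}

The next lemma does not use monadicity. Its arguments come from the theory of nullification; compare \cite[\S 9]{Bousfield} and \cite{Farjoun}.

\begin{lemma}\label{null}
Let $Y'\to Y$ be a map of $(n-1)$-connected spaces whose fiber $\Phi$ satisfies $U\Phi\simeq*$.
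\begin{enumerate}
\item If $H_n(A)$ is infinite and $\pi_nY'\to\pi_nY$ is onto, then $Y'\to Y$ is an equivalence.
\item If $n\geq2$, the group $H_n(A)$ is finite of exponent $e$, and $Y=K(\integers/e^j,n+1)$, then $Y'\to Y$ has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $\pi_k\Phi=0$ for $k\geq n$. If $n=1$ this holds because $S^1$ is a retract of $A$. Let $n\geq 2$. The shifts of suspension spectra of finite complexes $B$ with $\map_*(B,\Phi)\simeq*$ form a thick subcategory of finite spectra, since objects, maps and homotopies can be realized unstably after enough suspensions. By the thick subcategory theorem, a finite spectrum with nonzero rational homology generates all finite spectra (\cite[Theorem 7]{HS}; see \cite[\S 9]{Balmer} for the integral form). Applying this to $A$ shows that $\pi_k\Phi=0$ for large $k$. If $k\geq n$ were maximal with $\pi_k\Phi\neq0$, we would get
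$$\pi_{k-n}U\Phi=[\Sigma^{k-n}A,\Phi]=\hom(H_n(A),\pi_k\Phi)\neq 0.$$

(2) The space $\Phi$ is connected, so the inclusion of constant maps $\Phi\to\map(A,\Phi)$ is an equivalence. The same is then true with $\map(\Phi,\Phi)$ in place of $\Phi$. Therefore $\map_*(\Sigma A,B\aut\,\Phi)\simeq *$.

The infinite symmetric product of $\Sigma A$ is $\Sigma A$-cellular \cite[4.A]{Farjoun}, and it has $Z=K(\integers/e,n+1)$ as a retract. Hence $B\aut\,\Phi\to\map(Z,B\aut\,\Phi)$ is an equivalence. This property of $Z$ passes from the base and fiber of a fibration to its total space, because the total space is the colimit of the fibers over the base. By induction on $j$ it holds for $Y$. So the classifying map $Y\to B\aut\,\Phi$ is null, and the fibration is trivial.
\end{proof}

\begin{proposition}\label{infinite}
If $A$ is monadic, then $\pi_1(A)$ is free and $H_n(A)$ is infinite.
\end{proposition}

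\begin{proof}
Put $G=\pi_1(A)$ and $Y=B(G\times G)$, so that $UY$ is the set $\hom(G,G\times G)$. Let $W$ consist of the homomorphisms that lift to the free product $G*G$. It is closed, since $A\wedge W$ is a wedge of copies of $A$ and $\ev$ lifts to $B(G*G)$. Take $Y'$ as in Lemma \ref{realize}. The map
$$\map(A,Y')\to\map(A,Y)\times_YY'$$
lies over the connected space $Y'$, and on fibers it is $W\subseteq UY$. So it is an inclusion of components.

Let $g\colon A\times A\to Y$ be the canonical map. Both $g(*,-)$ and $g(-,*)$ lie in $W$. The map $b\mapsto g(-,b)$ and a lift of $g(*,-)$ to $Y'$ define a map $A\to\map(A,Y)\times_YY'$. It sends the base point, and hence all of $A$, into $\map(A,Y')$. Thus $g$ lifts to $Y'$. Restricting to the diagonal, we find that the diagonal homomorphism $G\to G\times G$ lifts to $G*G$. The lift is injective and its image meets every conjugate of either factor trivially, so $G$ is free by the Kurosh theorem (compare \cite{Kan}). This proves the proposition for $n=1$.

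Now let $n\geq2$ and suppose that $H_n(A)$ is finite, of exponent $e>1$. Put $Y=K(\integers/e^2,n+1)$. Let $W$ consist of the maps that lift along the map $K(\integers/e,n+1)\to Y$ induced by the inclusion of groups. For a connected pointed space $L$ we have, naturally in the abelian group $Q$,
\begin{align*}
H^{n+1}(A\wedge L_+;Q)&=H^{n+1}(A;Q)\oplus H^{n+1}(A\wedge L;Q),\\
H^{n+1}(A\wedge L;Q)&=\hom(H_n(A)\otimes H_1(L),Q).
\end{align*}
A homomorphism from $H_n(A)\otimes H_1(L)$ to $\integers/e^2$ lands in $\integers/e$. So $\ev$ lifts on each summand of \eqref{decomp}, and $W$ is closed. Lemmas \ref{realize} and \ref{null}(2) give $W=UY$. However, a summand $\integers/e$ of $H_n(A)$ contributes a natural summand $Q/eQ$ to $H^{n+1}(A;Q)$. On this summand the inclusion $\integers/e\to\integers/e^2$ induces the zero map to a nonzero group. Thus $W\neq UY$, a contradiction.
\end{proof}

Combining this with Lemmas \ref{realize} and \ref{null}(1) gives our main tool.

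\begin{corollary}\label{generate}
Let $A$ be monadic, let $Y$ be $(n-1)$-connected, and let $W\subseteq UY$ be closed. If the subgroups $\psi_*\pi_n(A)$ for $\psi\in W$ generate $\pi_n(Y)$, then $W=UY$.
\end{corollary}

\begin{proposition}\label{coH}
If $A$ is monadic then it is a co-H-space, and hence a retract of $\Sigma\Omega A$.
\end{proposition}

\begin{proof}
We say that a map to $A\times A$ \emph{lifts} if it factors up to homotopy through $A\vee A$. Every map from a suspension lifts. The pullback of $A\vee A\to A\times A$ along the diagonal is the evaluation $Z=\Sigma\Omega A\to A$ \cite{Ganea}.

Give $A$ a CW-structure with one vertex. We show by induction on $m$ that the diagonal lifts on the skeleton $A^{(m)}$. This is trivial for $m=0$. Assume it for $m$, so that $A^{(m)}\to A$ factors through $Z$. Let $W\subseteq U(A\times A)$ consist of the maps that lift on $A^{(m+1)}$.

We claim that $W$ is closed. Give each of its components a CW-structure with one vertex. By cellular approximation it suffices to lift $\ev$ on the $(m+1)$-skeleton of each summand of \eqref{decomp}. The skeleton of $A\wedge W_0$ lies in $A^{(m)}\wedge W_0$, so its inclusion factors through the suspension $Z\wedge W_0$. The skeleton of $A\wedge L_+$ lies in $A\cup_{A^{(m)}}(A^{(m)}\wedge L_+)$, so its inclusion factors through the pushout
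$$A\cup_Z(Z\wedge L_+)\simeq A\vee(Z\wedge L).$$
Here we used $\Sigma(L_+)\simeq S^1\vee\Sigma L$. By cellular approximation it factors further through $A^{(m+1)}\vee(Z\wedge L)$. The evaluation lifts on the first summand by the definition of $W$, and on the second because that is a suspension. This proves the claim.

The inclusions of the two factors lie in $W$, and their images generate $\pi_n(A\times A)$. By Corollary \ref{generate} the diagonal lies in $W$.
\end{proof}

\begin{proposition}\label{bc}
If $A$ is monadic and $n\geq2$, then conditions (b) and (c) of Theorem \ref{MainThm} hold.
\end{proposition}

\begin{proof}
Let $P$ be a wedge of copies of $A$, and let $P\to Y=K(\pi_nA,n)$ be onto on $\pi_n$. The space $UY$ is the set of endomorphisms of $\pi_n(A)$. The image $W$ of $UP$ in $UY$ is closed, since $\ev$ lifts to $P$. By Corollary \ref{generate}, every endomorphism of $\pi_n(A)$ is induced by a composite $A\to P\to Y$.

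Taking $P=A$ gives the second half of (b). Since $\pi_n(A)$ surjects onto $\integers$, we can also choose $P\to Y$ so that $\pi_nP\to\pi_nY$ factors through a free abelian group. Then so does the identity of $\pi_n(A)$, which gives the first half.

For (c), let $W\subseteq U\bar A$ consist of the maps that factor through $A\wedge K$ for some connected $K$. For a connected pointed space $L$, the comultiplication and the two projections give a map
$$A\wedge L_+\to(A\wedge L_+)\vee(A\wedge L_+)\to A\vee(A\wedge L).$$
It is a homology isomorphism of simply connected spaces, and on $A$ it is homotopic to the inclusion. So by \eqref{decomp} the evaluation $A\wedge W\to\bar A$ factors through a wedge $\bigvee_\alpha A\wedge K_\alpha=A\wedge\bigvee_\alpha K_\alpha$ with each $K_\alpha$ connected. Thus $W$ is closed. As $\bar A$ is $n$-connected, Corollary \ref{generate} shows that the quotient map $q\colon A\to\bar A$ factors as
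$$A\xrightarrow{\ \phi\ }A\wedge K\xrightarrow{\ \rho\ }\bar A.$$
The space $A\wedge K$ is $n$-connected, so $\phi\simeq iq$ for some $i\colon\bar A\to A\wedge K$. Now $\rho iq\simeq q$ and $q$ is onto in homology. Hence $\rho i$ is the identity in homology, and is an equivalence.
\end{proof}

\section{Commutation with Realization}
\label{COMMUTATION SEC}

Let $n\geq2$. When $\pi_n(A)$ is free abelian we write
$$S=\textstyle\bigvee_rS^n\xrightarrow{\ \iota\ }A\xrightarrow{\ q\ }\bar A$$
for the cofiber sequence of condition (c). If $A$ is a co-H-space, then the two shear maps $A\vee A\to A\vee A$ are homology isomorphisms and hence equivalences. So $UY$ is naturally an H-space in which all translations are equivalences, and $[A,Y]$ is an algebraic loop. The map $[A,Y]\to\hom(\pi_nA,\pi_nY)$ is a homomorphism of loops, because $\pi_n(A\vee A)=\pi_nA\oplus\pi_nA$.

\begin{lemma}\label{extend}
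If $Y\in\CC(A)$, then $\pi_n(Y)$ is generated by the images of maps $A\to Y$. If moreover (a) and (b) hold, then every map $S\to Y$ extends over $A$.
\end{lemma}

\begin{proof}
By the Hurewicz theorem, the $(n-1)$-connected spaces with the first property are closed under wedges and pushouts, and so under all colimits. Assume (a) and (b). The image of $[A,Y]$ in $[S,Y]=(\pi_nY)^r$ is a subgroup stable under all integer $r\times r$ matrices. It therefore equals $Q^r$ for some subgroup $Q$, and $Q=\pi_nY$ by the first statement.
\end{proof}

We need the following case of a theorem of Bousfield and Friedlander.

\begin{theorem}\label{BF}\cite[B.3.1, B.4]{BF}
Let $X_\bullet\to X'_\bullet$ be a map of simplicial pointed spaces, with all components of all $X_k$ and $X'_k$ simple. Suppose that $\pi_0X_\bullet\to\pi_0X'_\bullet$ is a Kan fibration, and that the same is true of $[S^t_+,X_\bullet]\to\pi_0X_\bullet$ and $[S^t_+,X'_\bullet]\to\pi_0X'_\bullet$ for all $t\geq1$. Then the realization of the levelwise fiber is the fiber of $|X_\bullet|\to|X'_\bullet|$.
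\end{theorem}

\begin{theorem}\label{sufficient}
If $A$ satisfies (a), (b) and (c), then $A$ is monadic.
\end{theorem}

\begin{proof}
Let $Y_\bullet$ be a simplicial object of $\CC(A)$ with $UY_\bullet$ split, and put $Y=|Y_\bullet|$. For a pointed space $B$ consider the natural map
$$c_B\colon M(B)=|\map_*(B,Y_\bullet)|\longrightarrow\map_*(B,Y),$$
and let $E(B)$ be its fiber over the base point. We must show that $c_A$ is an equivalence. We know that $c_S$ is one. If $B=A\wedge L'$ then $\map_*(B,Y_\bullet)$ is split, so \eqref{absolute} gives identifications
\begin{equation}\label{cotensor}
c_{B\wedge L}\simeq\map_*(L,c_B),\qquad E(B\wedge L)\simeq\map_*(L,E(B)).
\end{equation}
These are natural for all maps between spaces $B$ of this form.

A surjective homomorphism of simplicial algebraic loops is a Kan fibration \cite{JP}. By Lemma \ref{extend}, the map $\map_*(A,Y_\bullet)\to\map_*(S,Y_\bullet)$ therefore satisfies the hypotheses of Theorem \ref{BF}. So $M(\bar A)\to M(A)\to M(S)$ is a fiber sequence. Since $c_S$ is an equivalence, it follows that $E(q)\colon E(\bar A)\to E(A)$ is an equivalence.

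By (c), the map $q$ factors through a map $\phi\colon A\to A\wedge K$ with $K$ connected. Thus $E(\phi)$ has a section. By \eqref{cotensor}, so does $E(\phi\wedge K^{\wedge j})$ for each $j$. Hence $E$ sends the composite
$$A\to A\wedge K\to A\wedge K^{\wedge2}\to\dots\to A\wedge K^{\wedge j}$$
to a map with a section. For $j>\dim A$ the composite is null, by connectivity. Since $E(*)\simeq *$, we conclude that $E(A)\simeq*$.

The map $c_A$ is an H-map between H-spaces whose translations are equivalences, and its fiber is contractible. So it is an inclusion of components. As $K$ is connected, \eqref{cotensor} now shows that $c_{A\wedge K}$ is an equivalence. So is its retract $c_{\bar A}$.

Finally let $\psi\in[A,Y]$. By Lemma \ref{extend} the map $\pi_0M(A)\to\pi_0M(S)=[S,Y]$ is onto, so some $\psi'$ in the image of $c_A$ satisfies $\psi'\iota=\psi\iota$. Write $\psi=\psi'+\chi$ in the loop $[A,Y]$. Then $\chi\iota=0$, so $\chi$ factors through $\bar A$ and lies in the image of $c_A$. Hence $\psi$ does too.
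\end{proof}

\section{Splitting the Bottom Cells}
\label{SPLIT SEC}

In this section we work with spectra. We write $\sphere$ for the sphere spectrum and $\delta_{ij}$ for the Kronecker symbol.

\begin{theorem}\label{SplitThm}
Let $X$ be a finite connective spectrum. Let $\iota=(\iota_1,\dots,\iota_r)\colon\bigvee_r\sphere\to X$ be an isomorphism on $\pi_0$, with cofiber $q\colon X\to\bar X$. Suppose that every endomorphism of $\pi_0X$ is induced by a self-map of $X$, and that $q$ factors as
$$X\xrightarrow{\ \phi\ }X\wedge K\xrightarrow{\ \rho\ }\bar X$$
for some $0$-connected spectrum $K$. Then $\iota$ has a retraction.
\end{theorem}

We will adjoin a retraction formally, and then use a trace to show that the ring spectrum obtained in this way is free, and so has an augmentation.

First we normalize $K$. The adjoint of $\rho$ factors through the $0$-connected cover of the function spectrum $F(X,\bar X)$, which has finite type. So we may take $K$ to be a finite skeleton of this cover and $\rho$ to be the evaluation. By cellular approximation, for every self-map $e$ of $X$ there is then a self-map $\tau$ of $K$ with
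\begin{equation}\label{tau}
\rho(1\wedge\tau)=\rho(e\wedge1).
\end{equation}

Next let $B$ be the pushout of
$$\textstyle\bigvee_{i=1}^rX\longleftarrow\bigvee_{i,j=1}^r\sphere\longrightarrow\sphere,$$
where the summand $(i,j)$ maps by $\iota_j$ to the $i$-th copy of $X$ and by $\delta_{ij}$ to $\sphere$. It comes with maps $\eta\colon\sphere\to B$ and $\lambda_i\colon X\to B$ such that $\lambda_i\iota_j=\delta_{ij}\eta$. It suffices to find a retraction of $\eta$. The cofiber of $\eta$ is $\bar B=\bigvee_r\bar X$, and we write $\epsilon_i\colon\bar X\to\bar B$ for the inclusions.

Fix a prime $p$ and put $H=H_*(-;\FF_p)$. Then $HB=\FF_p\oplus V$, where $V=H\bar B$ lies in positive degrees. Let $\Lambda$ denote $HB$, made into a graded commutative algebra by setting $V^2=0$. For finite spectra $Y$ and $Z$, a map $Y\to B^{\wedge N}\wedge Z$ with $N\geq0$ induces
$$HY\to\Lambda^{\otimes N}\otimes HZ\to\Lambda\otimes HZ,$$
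and thus a $\Lambda$-linear map $\Lambda\otimes HY\to\Lambda\otimes HZ$. We call the $\Lambda$-linear maps obtained in this way \emph{admissible}, and denote them by $Y\rightsquigarrow Z$. The number $N$ can be increased using $\eta$. Admissible maps are therefore closed under sums, as well as under composites and tensor products over $\Lambda$. They include all maps induced by maps of spectra, so by Spanier--Whitehead duality they are closed under partial traces.

An admissible map $f\colon Y\rightsquigarrow Z$ has two components: its \emph{value} $HY\to HZ$, and its \emph{derivative} $df\colon HY\to V\otimes HZ$. The derivative satisfies the Leibniz rule for composites and tensor products, and vanishes on maps of spectra $Y\to Z$. Let $\DD$ be the additive symmetric monoidal category whose objects are the finite spectra and whose morphisms are the values of admissible maps. We use the same letter for an admissible map and its value. The derivative $df$ is a morphism $Y\to\bar B\wedge Z$ of $\DD$: it is the sum of the values of the $N$ maps obtained by projecting one factor of $B^{\wedge N}$ to $\bar B$.

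The map $\eta\wedge1-\sum_i\lambda_i\wedge\iota_i\colon X\to B\wedge X$ vanishes on each $\iota_j$, so it extends to $\sigma\colon\bar X\to B\wedge X$. Regard $\lambda_i\colon X\rightsquigarrow\sphere$ and $\sigma\colon\bar X\rightsquigarrow X$ as admissible maps. Since $d\lambda_i=\epsilon_iq$ and $q$ is onto in homology, we have
\begin{equation}\label{sigma}
\sigma q=1-\sum_i\iota_i\lambda_i,\qquad q\sigma=1,\qquad d\sigma=-\sum_i\epsilon_i\otimes\iota_i.
\end{equation}
For $1\leq s\leq r$ and $j\geq1$ define $\beta^s_j\colon K^{\wedge j}\rightsquigarrow\bar X$ by
$$\beta_1^s=\rho(\iota_s\otimes1_K),\qquad\beta^s_{j+1}=\rho(\sigma\beta^s_j\otimes1_K).$$

\begin{lemma}\label{beta}
The following hold in $\DD$.
\begin{enumerate}
\item $\beta^s_j=0$ for large $j$.
\item The identity of $\bar X$ is a finite sum of morphisms of the form $\beta^s_j\alpha$.
\item $d\beta^s_j=-\sum_{i=1}^r\sum_{k=1}^{j-1}\epsilon_i\beta^s_k\otimes\beta^i_{j-k}$.
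\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $H(K^{\wedge j})$ lies in degrees $\geq j$. For (2), insert the relation $1_X=\sum_s\iota_s\lambda_s+\sigma q$ into $1_{\bar X}=\rho(1_X\otimes1_K)\phi\sigma$. This gives
$$1_{\bar X}=\sum_s\beta^s_1(\lambda_s\otimes1)\phi\sigma+\rho(\sigma\otimes1)(1_{\bar X}\otimes1)(q\otimes1)\phi\sigma.$$
Substitute this identity repeatedly for the $1_{\bar X}$ on its right side. After $j$ steps we have terms of the required form, and a remainder that factors through $H(\bar X\wedge K^{\wedge (j+1)})$. The remainder vanishes for large $j$ for degree reasons. Part (3) follows by induction from $d\beta^s_1=0$, the Leibniz rule and \eqref{sigma}.
\end{proof}

The key step is a comparison of leading terms, in the spirit of McCoy's theorem on zero divisors in polynomial rings \cite{McCoy}.

\begin{lemma}\label{coordinate}
There is an admissible map $f\colon\bar B\rightsquigarrow\sphere$ with $df=1_V$.
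\end{lemma}

\begin{proof}
Let $\mathcal E$ be the finite ring of endomorphisms of $\bar B$ in $\DD$, and let $J\subseteq\mathcal E$ be the set of derivatives of admissible maps $f\colon\bar B\rightsquigarrow\sphere$. The value of such an $f$ is zero for degree reasons. So $d(fg)=(df)g$ for every $g\colon\bar B\rightsquigarrow\bar B$, and $J$ is a right ideal. Suppose that $J$ is contained in a maximal right ideal $\mathfrak m$. The annihilator $\mathfrak p\subseteq\mathfrak m$ of $\mathcal E/\mathfrak m$ is a maximal two-sided ideal, since $\mathcal E$ is finite.

For a morphism $g\colon Y\to Z$ of $\DD$, let $I(g)\subseteq\mathcal E$ be the set of all composites in $\DD$ of the form
$$\bar B\xrightarrow{\ y\ }Y\wedge P\xrightarrow{\ g\otimes1\ }Z\wedge P\xrightarrow{\ x\ }\bar B,$$
with $P$ any finite spectrum. This is a two-sided ideal; sums are formed by taking wedges of the spectra $P$. It contains every element of $\mathcal E$ that is built by composites, tensor products and partial traces from morphisms of $\DD$, one of which is $g$.

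By parts (1) and (2) of Lemma \ref{beta} we can make two maximal choices.
\begin{itemize}
\item Let $c$ be the largest integer such that $\epsilon_u\beta^s_cv\notin\mathfrak m$ for some $u$, $s$ and some $v\colon\bar B\to K^{\wedge c}$ in $\DD$.
\item Let $m$ be the largest integer such that $I(\beta^t_m)\not\subseteq\mathfrak p$ for some $t$.
\end{itemize}
Fix such $u,s,v,t$. Since $\mathfrak p$ is maximal, there is an element $z=x(\beta^t_m\otimes1_P)y'$ with $z\equiv1$ modulo $\mathfrak p$.

Choose a self-map $e$ of $X$ with $e\iota_i=\delta_{iu}\iota_t$ for all $i$, and take $\tau$ as in \eqref{tau}. Then $\beta^i_1\tau=\delta_{iu}\beta^t_1$. Let $y$ be $y'$ followed by $\tau$ on the first factor of $K^{\wedge m}$. The recursive definition of $\beta^i_m$ gives
\begin{equation}\label{z}
x(\beta^i_m\otimes1_P)y=\delta_{iu}z\quad\text{for all }i.
\end{equation}

Choose admissible maps with values $x$, $y$ and $v$. Let $f\colon\bar B\rightsquigarrow\sphere$ be the partial trace over $K^{\wedge c}$ of the admissible composite
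$$K^{\wedge c}\wedge\bar B\xrightarrow{\ 1\otimes y\ }K^{\wedge(c+m)}\wedge P\xrightarrow{\ \beta^s_{c+m}\otimes1\ }\bar X\wedge P\xrightarrow{\ x\ }\bar B\xrightarrow{\ v\ }K^{\wedge c}.$$
We compute $df$ modulo $\mathfrak m$ by the Leibniz rule. The terms in which $x$, $y$ or $v$ is differentiated lie in $I(\beta^s_{c+m})$, which is contained in $\mathfrak p$. By Lemma \ref{beta}(3), the remaining terms are obtained by replacing $\beta^s_{c+m}$ with $-\epsilon_i\beta^s_k\otimes\beta^i_{c+m-k}$. Here the target of $\epsilon_i$ becomes the target of $df$. There are three cases.
\begin{itemize}
\item If $k<c$, the term lies in $I(\beta^i_{c+m-k})$. This is contained in $\mathfrak p$ by the choice of $m$.
\item If $k>c$, the term has the form $\epsilon_i\beta^s_kv'$ with $v'$ in $\DD$. It lies in $\mathfrak m$ by the choice of $c$.
\item If $k=c$, then by \eqref{z} the sum over $i$ is the partial trace of
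$$-\epsilon_u\beta^s_c\otimes vz\colon K^{\wedge c}\wedge\bar B\to\bar B\wedge K^{\wedge c}.$$
The trace feeds the output of $vz$ into the input of $\epsilon_u\beta^s_c$, and so equals the composite $-\epsilon_u\beta^s_cvz$.
\end{itemize}
Thus $df\equiv-\epsilon_u\beta^s_cv\not\equiv0$ modulo $\mathfrak m$. This contradicts $J\subseteq\mathfrak m$, so $J=\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SplitThm}]
Let $R$ be the free associative ($\mathbb E_1$) ring spectrum on $B$ with unit $\eta$. After smashing with $H\FF_p$ the map $\eta$ splits, so $HR$ is the tensor algebra $T(V)$. Its quotient by the words of length at least two is $\Lambda$.

Represent the map $f$ of Lemma \ref{coordinate} by $\bar B\to B^{\wedge N}$, and compose with the multiplication $B^{\wedge N}\to R$. The result extends to a ring map
$$\textstyle\bigvee_{j\geq0}\bar B^{\wedge j}\to R.$$
In homology this is an endomorphism of $T(V)$ that is the identity on indecomposables, and hence an isomorphism. Both spectra are connective, so the map is an equivalence after $p$-completion. Projecting to the summand $j=0$, we see that $\sphere\to\sphere^\wedge_p$ extends over $R$, and so over $B$.

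The boundary map $\Sigma^{-1}\bar B\to\sphere$ therefore vanishes after completion at every prime. It lies in a finitely generated abelian group, so it is zero. If $g\colon B\to\sphere$ is a retraction of $\eta$, then $(g\lambda_1,\dots,g\lambda_r)$ is a retraction of $\iota$.
\end{proof}

\section{Towers of Monads}
\label{TOWER SEC}

Let $\KK_0$ be the class of spaces $A\wedge L$, and let $\KK_{i+1}$ be the class of colimits of diagrams in $\KK_i$. Retracts count as colimits here. Each $\KK_i$ is closed under smashing with any pointed space. This filtration is a variant of the $A$-complexity of Chach\'olski, Dwyer and Intermont \cite{CDI}.

\begin{proposition}\label{bounded}
If $n\geq1$ and $H_n(A)$ is infinite, then $\CC(A)=\KK_i$ for some finite $i$.
\end{proposition}

\begin{proof}
If $n=1$ then $S^1$ is a retract of $A$, so $\KK_1$ contains all suspensions. Every connected space $Y$ is the realization of $(\Sigma\Omega)^{\bullet+1}Y$, and so lies in $\KK_2$.

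Let $n\geq2$. By Lemma \ref{null}(1) the map $CW_AS^{n+1}\to S^{n+1}$ is an equivalence. So $S^{n+1}$ is a filtered colimit of spaces built from $A$ by finitely many finite colimits. By compactness it is a retract of one of them. Hence $S^{n+1}\in\KK_a$ for some finite $a$.

We claim that if $P\in\KK_i$ with $i\geq a$, and $P\to Y$ is a map of $(n-1)$-connected spaces that is an isomorphism on $\pi_n$, then $Y\in\KK_{i+2}$. The functor $\Omega^{n+1}$ on pointed spaces under $P$ has left adjoint $L\mapsto P\vee\Sigma^{n+1}L$. The terms of the associated simplicial resolution $Y_\bullet\to Y$ lie in $\KK_{i+1}$. The augmented simplicial group $\pi_tY_\bullet\to\pi_tY$ is constant for $t=n$, and is split as a simplicial set for $t>n$. The spectral sequence for the homotopy groups of a realization \cite[B.5]{BF} gives $|Y_\bullet|\simeq Y$, as claimed.

Now let $Y\in\CC(A)$. By Lemma \ref{extend} there is a wedge $P_0$ of copies of $A$ and a map $P_0\to Y$ that is onto on $\pi_n$, with kernel $Q$, say. By the claim,
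$$P_1=Y\times_{K(\pi_nY,n)}K(\pi_nP_0,n)$$
lies in $\KK_{a+2}$. The fiber of $P_1\to Y$ is $K(Q,n)$. Since $\pi_n(A)$ surjects onto $\integers$, there is a map $\bigvee A\to K(Q,n)$ that is onto on $\pi_n$. The cofiber $P_2$ of $\bigvee A\to P_1$ lies in $\KK_{a+3}$ and maps to $Y$ by an isomorphism on $\pi_n$. So $Y\in\KK_{a+5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TowerThm}]
Suppose that $H_n(A)$ is infinite. We use the monadic tower of \cite{Yanovski}. It consists of functors $U_i\colon\CC(A)\to\EE_i$ to presentable categories, with left adjoints $F_i$. Here $U_0=U$, the category $\EE_{i+1}$ consists of the $U_iF_i$-algebras in $\EE_i$, and $U_{i+1}$ is the comparison functor. One has $F_{i+1}U_{i+1}Y=|(F_iU_i)^{\bullet+1}Y|$.

The counit $F_{i+1}U_{i+1}Y\to Y$ is an equivalence when $Y$ is in the image of $F_i$, because the resolution is then split. If $F_{i+1}U_{i+1}\to\mathrm{id}$ is an equivalence on the objects of a diagram, then the colimit of that diagram is in the image of $F_{i+1}$. By induction $\KK_i$ is contained in the image of $F_i$. Proposition \ref{bounded} now shows that some $U_{i+1}$ is fully faithful. A fully faithful right adjoint is monadic, which proves the first statement.

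Suppose instead that $n\geq2$ and that $H_n(A)$ and $H_{n+1}(A)$ are finite. Assume that $U$ is a composite of monadic functors $\CC(A)=\EE_k\to\dots\to\EE_0=\spaces_*$. Let $e$ be the exponent of $H_n(A)$, let $p$ be a prime dividing $e$, and let $Y_i\in\EE_i$ be the image of $CW_AK(\integers/p^\infty,n+1)$. Each $Y_i$ is a double loop object, since all the functors involved are right adjoints.

We claim that there are integers $e_i>0$ such that, for all $Z\in\EE_i$, the homotopy groups of $\map(Z,Y_i)$ vanish above degree one and are killed by $e_i$. This holds for $i=0$, because $Y_0$ has finite $\pi_0$ and $\pi_1$ and no higher homotopy. An object $Z$ of $\EE_{i+1}$ is a realization of free algebras, so $\map(Z,Y_{i+1})$ is a totalization of double loop spaces of the form $\map(Z',Y_i)$. Thus we may take $e_{i+1}=e_i^2$.

In particular $e_k$ kills $H^{n+1}(Z;\integers/p^\infty)$ for all $Z\in\CC(A)$. But Lemma \ref{null}(2), applied to $CW_AZ\to Z$, shows that $Z=K(\integers/e^j,n+1)$ is $A$-cellular for every $j$. This is a contradiction.
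\end{proof}

\section{Proof of the Main Theorem}
\label{MAIN THM SEC}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The case $n=0$ is Proposition \ref{suspension} with $L=A$. A connected co-H-space is a retract of a suspension, so the case $n=1$ follows from Propositions \ref{suspension} and \ref{coH}. For $n\geq2$ the conditions are necessary by Propositions \ref{coH} and \ref{bc}, and sufficient by Theorem \ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SuspThm}]
Retracts of $n$-fold suspensions are monadic by Proposition \ref{suspension}. Conversely, let $A$ be monadic. Both assertions are trivial for $n=0$ and follow from Proposition \ref{coH} for $n=1$, so let $n\geq2$.

Suppose first that $S^n$ is a retract of $A$. Then $S=\bigvee_rS^n$ is $A$-cellular, and by Lemma \ref{extend} its identity extends to a map $A\to S$. Together with $q$ and the comultiplication, this gives a homology isomorphism $A\to S\vee\bar A$. By (c), the space $A$ is therefore a retract of $S\vee(A\wedge K)$. Iterating, it is a retract of
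$$\Big(S\wedge\bigvee_{0\leq i<j}K^{\wedge i}\Big)\vee(A\wedge K^{\wedge j})$$
for every $j$. For $j>\dim A$, a map from $A$ to this wedge deforms into the first summand, which is an $n$-fold suspension.

For any monadic $A$, conditions (b) and (c) allow us to apply Theorem \ref{SplitThm} to $\Sigma^{-n}\Sigma^\infty A$. So $S\to A$ has a stable retraction. If $\dim A<2n$, the Freudenthal theorem realizes it by a map $A\to S$, and we are in the previous case.

Finally, conditions (a), (b) and (c) pass from $A$ to $\Sigma^NA$, and $\dim\Sigma^NA<2(n+N)$ for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TwoCell}]
If $A$ is monadic, then it is a co-H-space and its bottom cell splits off stably, so $x$ is stably trivial. Conversely, assume these two conditions. The co-H-structure provides self-maps of every degree on $\pi_n(A)=\integers$, which gives (b). The group $\pi_{2d-n-1}(S^d)$ is in the stable range, so $\Sigma^{d-n}x=0$. Hence $\bar A=S^d$ is a retract of $A\wedge S^{d-n}$, which gives (c).

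The element $[\iota_5,\iota_5]=\nu_5\eta_8$ of $\pi_9(S^5)$ is nonzero, is a suspension, and suspends to zero \cite{Toda}. So its cofiber is monadic and does not have $S^5$ as a retract. By Proposition \ref{suspension} it is not a retract of a $5$-fold suspension.
\end{proof}

\end{document}
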